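\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\n}{{\bf n}}
\newcommand{\ev}{{\bf e}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\title{Unsuppressed Instanton-Like Scattering at Arbitrarily Small $g^2n_{initial}$:
(1+1) Dimensional Sigma Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the massless (1+1)-dimensional $O(3)$ sigma model has smooth real
Minkowski solutions of any integer topological charge whose incoming and outgoing
waves are arbitrarily weak, and for which $\nu=g^2n_{initial}$ is arbitrarily small.
Hence the semiclassical exponent of the maximum transition probability at given energy
and $\nu$ vanishes for every $\nu>0$. The solution of Rubakov, Son and Tinyakov gives
the exponent $-8\pi+O(\nu^{3/7})$, so the limit $\nu\to0$ is exponentially sensitive to
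the initial state. We also prove that in any classically allowed transition the incoming
particles are spread over at least ${\rm const}/\nu$ octaves of momentum. The limit
$g\to0$ is taken first throughout, and the two-particle cross section is not determined.
\end{abstract}

\section{Introduction}

Instanton-induced cross sections grow exponentially at low energies \cite{Ringwald}, and
it is a long-standing question how much of their suppression survives far above the
sphaleron. The standard approach \cite{RT,RST} replaces the two colliding particles by
$n_{initial}=\nu/g^2$ particles and maximizes the transition probability over initial
states of given energy $E$ and given $\nu$. As $g\to0$ at fixed $g^2E$ and $\nu$,
\begin{equation}
 {\cal P}_{max}\sim\exp\left[F(g^2E,\nu)/g^2\right],\qquad F\le0. \label{F}
\end{equation}
The limit of $F$ as $\nu\to0$ is used as an upper bound on the two-particle exponent,
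and is conjectured to equal it. One has $F=0$ wherever the transition is described by a
real classical solution. It is therefore important to know whether such solutions exist
at arbitrarily small $\nu$. Rebbi and Singleton \cite{Rebbi} posed this question for the
electroweak theory.

The evidence so far has been negative. In a scalar model with exponential interaction,
Rubakov and Son \cite{RS} found a critical number of particles below which vacuum decay
is classically forbidden at every energy. Suppression at small $\nu$ persists to infinite
energy in the models of Levkov and Sibiryakov \cite{LS} and of Demidov and Levkov
\cite{DL}. It was also found at all energies reached numerically in four dimensions
\cite{KT,BLRRT}.

The massless $O(3)$ sigma model is a natural model of the extreme high energy regime,
since its massive version \cite{MW} has a sphaleron much like the electroweak one.
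Rubakov, Son and Tinyakov \cite{source} found a complex solution of the massless model
whose exponent at small $\nu$ is
\begin{equation}
 F_{RST}(\nu)\simeq-8\pi+12(1-\ln2)\,\pi^{4/7}\nu^{3/7}. \label{old}
\end{equation}
They showed that it is not the maximizing solution. They concluded that the full
instanton suppression returns at high energy, provided that the limit $\nu\to0$ does not
depend on the structure of the initial state. To our knowledge, the maximum has remained
unknown in this model.

In this paper we find it:
\begin{equation}
 F(g^2E,\nu)=0\qquad\mbox{for all }E>0,\ \nu>0. \label{new}
\end{equation}
We do so by proving that real topology-changing solutions exist at arbitrarily small
$\nu$. Thus the model has no critical number of particles, and the proviso of
ref.~\cite{source} fails.

The mechanism is the following. A wave profile is a curve on the sphere. An excursion
that retraces itself can be made of arbitrarily few particles, however long it is, by
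spreading it over many scales. Such an excursion has no net effect on the other wave,
because the way back undoes the way out. If a small loop is inserted at its far end,
however, the disturbance produced by the loop is amplified on the way back. The particle
number pays only for the loop. We show that many such amplified disturbances can pull the
other wave over the sphere, while all asymptotic fields stay near the vacuum.

Several of our tools are known. These are the sine-Gordon reduction \cite{Pohl}, the
dressing action of a loop group \cite{dress}, the generation of motions by commutators
\cite{Chow}, and the relation between the $\dot H^{1/2}$ norm of a curve and the area it
spans \cite{Douglas}. Logarithmic profiles were used to lower the particle number in
ref.~\cite{RS}. The closest mathematical result we know is that of Tao \cite{Tao}: small
waves can leave behind a slightly shifted vacuum, so that the $\dot H^{1/2}$ norm grows
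logarithmically in time. Those solutions stay near the vacuum and do not change topology.

The plan is as follows. Sect.~2 defines the asymptotic quantities and states the
existence result. In Sect.~3 we describe the action of one wave on the other. In Sect.~4
we construct waves with few particles and establish the amplification. The solution is
built in Sect.~5. In Sect.~6 we discuss its final and initial states, prove the bound on
the width of the spectrum, and obtain eq.~(\ref{new}). Sect.~7 discusses the scope of the
results.

\section{Asymptotic states and classically allowed transitions}

The action and the topological charge are
\[
 S=\frac1{2g^2}\int d^2x\,(\partial_\mu\n)^2,\qquad
 Q=\frac1{4\pi}\int du\,dv\;\n\cdot(\partial_u\n\times\partial_v\n),
\]
where $\n^2=1$, $u=t-x$ and $v=t+x$. The field equation says that
$\partial_u\partial_v\n$ is parallel to $\n$. It is invariant under separate
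reparametrizations of $u$ and $v$.

We consider two incoming waves, each equal to the vacuum $\ev_3=(0,0,1)$ outside a bounded
interval. Since $|\partial_u\n|$ does not depend on $v$, and $|\partial_v\n|$ does not
depend on $u$, the waves interact only in a rectangle of the $(u,v)$ plane. Its four sides
carry the two incoming and the two outgoing profiles.

Following ref.~\cite{source}, we assign to a profile the variables
\begin{equation}
 w=\frac{n_1+in_2}{1+n_3},\qquad \varphi=\int\frac{dw}{1+|w|^2}, \label{phi}
\end{equation}
and count the quanta of the complex field $\sqrt2\,\varphi/g$. For the right-moving and
left-moving incoming waves together this gives
\begin{equation}
 \nu=[\varphi_R]^2+[\varphi_L]^2,\qquad
 [f]^2=\frac2\pi\int|k|\,|\tilde f(k)|^2dk
 =\frac2\pi\iint\frac{|f(x)-f(y)|^2}{(x-y)^2}\,dx\,dy, \label{nu}
\end{equation}
where $\tilde f(k)=\int fe^{-ikx}dx$. For weak waves one could equally count the quanta of
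$\sqrt2\,w/g$, which gives $\nu_w=[w_R]^2+[w_L]^2$. We shall make both numbers small. The
seminorm $[f]$ is scale invariant and obeys
\begin{equation}
 [f]^2\le4\|f\|_{L^2}\|f'\|_{L^2}. \label{interp}
\end{equation}

In a massless theory $Q$ need not be an integer \cite{FKS,source}, and its value alone
does not signal a transition. We therefore also require all four profiles to lie in a
small cap around $\ev_3$. The rectangle then covers the rest of the sphere an integer
number of times, which we call the winding number.

Our main result is the following.

\medskip\noindent{\em For every integer $q$, every $E>0$ and every $0<\epsilon<1$ there is a
real $C^\infty$ solution in Minkowski space-time such that:
\begin{enumerate}
\item[(i)] both incoming and both outgoing profiles equal $\ev_3$ outside bounded
intervals and obey $|\n-\ev_3|<\epsilon$;
\item[(ii)] the winding number and the charge $Q$ are both equal to $q$;
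\item[(iii)] the energy is $E$ and the total momentum is zero;
\item[(iv)] $\nu<\epsilon$ and $\nu_w<\epsilon$.
\end{enumerate}}

\noindent The proof is completed in Sect.~6.2.

\section{Collision of two waves}

\subsection{The right-moving wave as a string}

Let $X=\ev_1\ev_3^T-\ev_3\ev_1^T$ and $Y=\ev_2\ev_3^T-\ev_3\ev_2^T$. Then $H=[X,Y]$
generates rotations about $\ev_3$. For $z=z_1+iz_2$ put $\hat z=z_1X+z_2Y$, so that
\[
 [\hat z,\hat z']=\im(\bar zz')\,H,\qquad [H,\hat z]=\widehat{iz}.
\]
A plane curve $\alpha$ defines a frame $R_\alpha\in SO(3)$ by
$R_\alpha'=R_\alpha\widehat{\alpha'}$, $R_\alpha(0)=1$, and hence a profile
$\n=R_\alpha\ev_3$. Every profile arises in this way, $R_\alpha$ being its parallel
transported frame. In the variables (\ref{phi}),
\begin{equation}
 d\alpha=2\exp\Big(-2i\int\im(\bar w\,d\varphi)\Big)\,d\varphi. \label{dev}
\end{equation}

Let the incoming waves correspond to plane curves $\alpha(u)$ and $p(v)$, with $u,v\ge0$.
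Picard iteration gives a unique solution of
\begin{equation}
 \chi(u,v)=\im\int_0^u\!\!\int_0^v e^{-i\chi}\,d\bar\alpha\,dp. \label{chi}
\end{equation}
Define $R(u,v)$ by
\begin{equation}
 \partial_uR=RA,\qquad A=\widehat{e^{i\chi}\alpha'},\qquad R(0,v)=R_p(v). \label{R}
\end{equation}
Then $R^{-1}\partial_vR=\widehat{p'}-\partial_v\chi\,H$. Indeed, both sides solve
$\partial_uW=\partial_vA-[A,W]$ and agree at $u=0$. For $\n=R\ev_3$ it follows that
$\partial_u\partial_v\n=RA\widehat{p'}\ev_3$ is parallel to $\n$. So $\n$ is the solution
with the given incoming waves. It also follows that
$\n\cdot(\partial_u\n\times\partial_v\n)=\partial_u\partial_v\chi$.

For the construction we take $p$ to be a polygon, and
\[
 \alpha'=e^{i\theta_0(u)},\qquad 0\le u\le\ell,\qquad \ell=2\pi .
\]
At fixed $v$ the field is then a curve of length $\ell$, described by the angle
$\theta=\theta_0+\chi$. We call such a curve a {\em string} and denote its frame by
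$R_\theta$. We have
\begin{equation}
 \partial_v\theta=\im\Big(p'(v)\int_0^ue^{-i\theta}du'\Big),\qquad
 \n(u,v)=R_p(v)\,R_{\theta(\cdot,v)}(u)\,\ev_3, \label{string}
\end{equation}
\begin{equation}
 4\pi Q=\theta_{final}(\ell)-\theta_0(\ell). \label{Q}
\end{equation}
The incoming left-moving wave drives the end $u=0$ of the string. The end $u=\ell$ traces
out the outgoing left-moving wave.

\subsection{The dressing group}

Consider formal series $a=\sum_{k\ge0}a_k\mu^k$ of real $3\times3$ matrices with
\[
 \|a\|=\sum_k|a_k|\frac{\rho^k}{k!}<\infty,\qquad\rho=2\ell,
\]
where $|\cdot|$ is the operator norm. They form a Banach algebra. If $a_0=0$, then
$\|a^j\|\le\|a\|^j/j!$, because a multinomial coefficient with $j$ positive entries is at
least $j!$. Thus the series for $\exp a$ and $\ln(1+a)$ always converge.

Let $\fg$ be the Lie algebra of series $\xi$ with $\xi_0=0$, with $\xi_k$ in the span of
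$X,Y$ for odd $k$, and with $\xi_k$ proportional to $H$ for even $k$. The exponential maps
$\fg$ bijectively onto the closed group
\[
 G=\{\gamma=1+O(\mu):\ \gamma^T\gamma=1,\ \gamma(-\mu)=e^{\pi H}\gamma(\mu)e^{-\pi H}\}.
\]
In particular, $G$ is simply connected.

For a continuous string $\theta$ put $A=\widehat{e^{i\theta}}$. Let
$\partial_uU=\mu^{-1}UA$ and $U(0)=1$, and expand
$\Xi=U^{-1}\xi U=\sum_j\Xi_j\mu^j$. The coefficients obey
\begin{equation}
 \partial_u\Xi_j=-[A,\Xi_{j+1}],\qquad\Xi_j(0)=\xi_j. \label{chain}
\end{equation}
Define a vector field $V_\xi$ on $C[0,\ell]$ by
\begin{equation}
 -V_\xi(\theta)(u)\,H=\Xi_0(u)=\sum_{k\ge1}(-1)^k
 \int\limits_{u>u_1>\dots>u_k>0}\ad A(u_1)\cdots\ad A(u_k)\,\xi_k . \label{V}
\end{equation}
The $r$-th derivative of the $k$-th term with respect to $\theta$ is bounded by
$k^r|\xi_k|\ell^k/k!$. Hence $|V_\xi|\le\|\xi\|$, and $V_\xi$ is smooth with bounded
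derivatives. For $\xi=\mu\widehat{p'}$ it is the right-hand side of the evolution equation
in (\ref{string}).

Let us check that these fields represent $\fg$. By continuity it suffices to take
polynomials $\xi,\eta$. Under $\delta\theta=V_\xi$ one has $\delta A=[A,\Xi^\xi_0]$. Then
(\ref{chain}) gives $U^{-1}\delta U=-\Xi^\xi_{<0}$, where the subscript selects negative
powers of $\mu$. So $\delta\Xi^\eta=[\Xi^\xi_{<0},\Xi^\eta]$. Taking the $\mu^0$ term and
antisymmetrizing, we get
\[
 DV_\eta\,V_\xi-DV_\xi\,V_\eta=V_{[\xi,\eta]}.
\]

Given a path $\gamma(s)$ in $G$ starting at $1$, solve $\partial_s\theta=V_\xi(\theta)$
with $\xi=\gamma^{-1}\partial_s\gamma$. If the path depends on a parameter $t$, put
$\eta=\gamma^{-1}\partial_t\gamma$. Since $\partial_t\xi-\partial_s\eta=[\xi,\eta]$, the
difference $\partial_t\theta-V_\eta(\theta)$ obeys a homogeneous linear equation in $s$,
and so vanishes. The final string therefore depends only on the endpoint of the path.

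We thus have a smooth right action $\theta\mapsto\theta\cdot\gamma$ of $G$, with
\begin{equation}
 \|\theta\cdot e^\xi-\theta\|_\infty\le\|\xi\|,\qquad 0\cdot e^{a(\mu)X}=0. \label{act}
\end{equation}
Here $0$ is the straight string and $a(\mu)X$ is any element of $\fg$ proportional to $X$.
The second relation follows from (\ref{V}) with $A=X$. The collision (\ref{string})
becomes
\[
 \theta(\cdot,v)=\theta_0\cdot\gamma_p(v),\qquad
 \gamma_p'=\mu\gamma_p\widehat{p'},\qquad\gamma_p(0)=1.
\]
When written without an argument, $\gamma_p$ and $R_p$ denote final values. Products of
polygons mean concatenation, and $p^{-1}$ is $p$ run backwards.

\subsection{Motions of the string}

Let $\Pi$ be the space of real polynomials divisible by $u^3$. Let $\fm\subset\fg$ consist
of the series that are $O(\mu^3)$ and have no $X$ component.

\medskip\noindent{\bf (A)} {\em If $\theta,\phi\in\Pi$, then $\phi=V_\xi(\theta)$ for some
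$\xi=O(\mu^3)$ in $\fg$. Every $C^1$ path $\theta_s$, $0\le s\le1$, of bounded degree in
$\Pi$ has the form $\theta_s=0\cdot\gamma_s$, where $\gamma_s$ is a $C^1$ path in $G$ with
$\dot\gamma_s\gamma_s^{-1}\in\fm$.}\medskip

To see this, put $\Xi_k=h_kH$ for even $k$ and $\Xi_k=\widehat{e^{i\theta}(x_k+iy_k)}$ for
odd $k$. The differential equations (\ref{chain}) with $j\ge0$ are solved by $h_0=-\phi$ and
\[
 y_{k+1}=-h_k',\qquad x_{k+1}=\int_0^u\theta'y_{k+1},\qquad
 h_{k+2}=y_{k+1}'+\theta'x_{k+1}.
\]
If $\theta$ and $\phi$ have degree at most $d$, then $\deg h_k\le d(k+1)$. In the norm
$|f|_r=\sum|f_j|r^j$ on polynomials $f=\sum f_ju^j$ we obtain
\[
 |h_{k+2}|_r\le\Big(\frac{d(k+1)}r+r|\theta'|_r^2\Big)\frac{d(k+1)}r\,|h_k|_r .
\]
Hence $|h_k|_r$, and likewise $|x_k|_r$ and $|y_k|_r$, are at most $C_r(2d/r)^kk!$.
Taking $r=4d\rho$ gives
\[
 \sup_{[0,\ell]}|\Xi_k|\le C\,k!/(2\rho)^k.
\]
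So $\xi=\sum\Xi_k(0)\mu^k$ belongs to $\fg$, and it is $O(\mu^3)$ because $\phi=O(u^3)$.
Iterating (\ref{chain}) $N$ times reproduces the series (\ref{V}) with a remainder at most
$\ell^N\sup|\Xi_N|/N!$, which tends to zero. Thus $V_\xi(\theta)=\phi$. The bounds are
locally uniform, so $\xi$ is continuous in $(\theta,\phi)$ at fixed $d$.

Now apply this to the segment from $0$ to $\theta_0$ followed by the path $\theta_s$, with
$\phi$ the velocity, and integrate $\dot\gamma=\gamma\xi$. We get
$\theta_s=0\cdot\gamma_s$, and $\dot\gamma_s\gamma_s^{-1}$ is the sum of a term
$a_s(\mu)X$ and an element of $\fm$. Multiplying $\gamma_s$ on the left by
$\exp(-X\int_0^sa_{s'}ds')$ removes the first term and keeps the second in $\fm$. By
(\ref{act}) it does not change the string. This proves (A).

\medskip\noindent{\bf (B)} {\em For every $\kappa\in\fg$ there are polygons $p$ with
$R_p=1$ for which $(\gamma_p(t),R_p(t))$, suitably parametrized by $t\in[0,1]$, is uniformly
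as close as we wish to $(e^{t\kappa},1)$.}\medskip

Indeed, consider those $Z\in\fg\oplus so(3)$ for which the path $e^{tZ}$, $0\le t\le1$, is
a uniform limit of paths $(\gamma_p(t),R_p(t))$. This set is closed. It is stable under
real multiples, since polygons can be repeated, truncated and reversed. It is stable under
sums and commutators by the Trotter and commutator product formulae, which converge
uniformly along the path.

The set contains $(\mu X,X)$ and $(\mu Y,Y)$, and therefore $(\xi,\xi|_{\mu=1})$ for every
polynomial $\xi\in\fg$. Since $\|\mu^k\|\to0$, it contains $0\oplus so(3)$, and hence all
of $\fg\oplus so(3)$.

It remains to make $R_p=1$ exactly. Let $\Box_\sigma$ be the square of signed area
$\sigma$, with sides along the axes and a corner at its starting point. Then
\begin{equation}
 \gamma_{\Box_\sigma}=1+\sigma\mu^2H+O(|\sigma|^{3/2}),\qquad
 R_{\Box_\sigma}=1+\sigma H+O(|\sigma|^{3/2}). \label{square}
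\end{equation}
These functions are analytic in $|\sigma|^{1/2}$ on each side of zero, so they are $C^1$ in
$\sigma$. The map $(z,\sigma)\mapsto e^{\hat z}R_{\Box_\sigma}$ has an invertible
differential at the origin. Appending a short segment and a small square thus corrects
$R_p$, and (B) follows.

\section{Waves with a small number of particles}

\subsection{The cost of a wave}

All polygons used from now on have profiles in the upper hemisphere. Along such a polygon
we record the pair $m_p=(R_p,\varphi_p)$, regarded as a vector in a Euclidean space. It
starts at $m_*=(1,0)$. We call $p$ a {\em loop} if $m_p$ also ends at $m_*$.

The {\em cost} $D(p)$ of a loop is the infimum of $[m_p(v(x))]^2$ over non-decreasing
Lipschitz parametrizations $v(x)$ of the whole loop that are constant outside a bounded
interval. By (\ref{nu}), a small cost makes both $[\varphi]$ and $[w]$ small, because $w$
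is a Lipschitz function of $R$.

We shall use the function
\[
 \psi_T(x)=\min\{1,\max\{0,\,T^{-1}\ln(1/|x|)\}\},\qquad T\ge1.
\]
The quantity $[f]^2$ is four times the least Dirichlet integral of an extension of $f$ to
the half-plane. The radial extension gives $[\psi_T]^2\le4\pi/T$. Also
$\int\psi_T^2dx\le4/T^2$.

For loops $o,o'$ and any polygon $p$ with $R_p=1$ we have
\begin{equation}
 D(oo')\le D(o)+D(o'),\qquad D(p\,o\,p^{-1})\le D(o). \label{cost}
\end{equation}
For the first inequality, place the two waves far apart, so that the cross term in
(\ref{nu}) tends to zero. For the second, parametrize $p$ by $[0,1]$ and scale $o$ into the
interval where $\psi_T=1$. The resulting function is $m_p(\psi_T(x))+m_o(x)-m_*$, and the
seminorm of its first term tends to zero as $T\to\infty$.

\subsection{An elementary loop}

We need one variation of $\varphi$. Suppose a profile returns to $\ev_3$ from polar angle
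$r$ along the meridian $w=\omega\tan(t/2)$, where $|\omega|=1$. Displace it sideways by an
infinitesimal distance $f(t)$, so that $\delta w=i\omega f/(1+\cos t)$. The factor
$(1+|w|^2)^{-1}=(1+\cos t)/2$ is unchanged to first order. Integration by parts shows that
the increment of $\varphi$ along the return changes by
\begin{equation}
 \frac{i\omega}2\Big(f(0)-f(r)-\int_0^rf(t)\tan\frac t2\,dt\Big). \label{var}
\end{equation}

\medskip\noindent{\bf (C)} {\em Given a neighbourhood of the identity in $G\times SO(3)$,
there are loops $o_\sigma$, defined for small real $\sigma$, along which $(\gamma,R)$ stays
in this neighbourhood, such that $\gamma_{o_\sigma}$ is $C^1$ in $\sigma$ and}
\[
 \gamma_{o_\sigma}=1+\sigma\zeta+o(\sigma),\qquad\zeta=\mu^2H+O(\mu^3),\qquad
 D(o_\sigma)\le C_0|\sigma|.
\]

To construct them, let $b$ be the segment of length $r$ in direction $\omega$. Its profile
ends at a point $\n_b$. Consider $b\,\Box_\sigma b^{-1}$ to first order in $\sigma$. By
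(\ref{square}), the return path and the final frame are rotated about $\n_b$ through the
angle $\sigma$. This corresponds to $f=-\sigma\sin(r-t)$ in (\ref{var}). The exterior
derivative of $dw/(1+|w|^2)$ is $-iw/2$ times the area form, so the square itself adds
$-\frac i2\sigma\omega\tan(r/2)$ to $\varphi$. The final value of $\varphi$ is therefore
$-\frac i2\sigma\omega j(r)$, where
\[
 j(r)=\sin r+\tan\frac r2-\int_0^r\sin(r-t)\tan\frac t2\,dt
 =\frac32\sin r+\frac{r^3}{24}+O(r^5).
\]

Since $j$ is not a multiple of $\sin r$, the six real components of
$(1,\n_b,\omega j(r))$ are linearly independent functions of $b$, however short the
segments are required to be. Choose six short segments $b_i$ at which their values form an
invertible matrix. For the polygon $\prod_{i=1}^6b_i\Box_{\sigma_i}b_i^{-1}$, the $C^1$ map
\[
 (\sigma_1,\dots,\sigma_6)\mapsto\Big(\sum\sigma_i,\ R,\ \varphi\Big)
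\]
then has an invertible differential at zero. We define $o_\sigma$ by requiring its value to
be $(\sigma,1,0)$. The expansion of $\gamma_{o_\sigma}$ follows from (\ref{square}), with
$\zeta=\sum\sigma_i'(0)\gamma_{b_i}\mu^2H\gamma_{b_i}^{-1}$.

Let us estimate the cost. Each square has length $O(|\sigma|^{1/2})$ and produces a net
change $O(\sigma)$ of $m$. So on the way out and the way back along $b_i$, parametrized by
$t\in[0,1]$, we have $m=m_{b_i}(t)+\sigma f_\mp(t)$, with $f_\mp$ uniformly bounded and
Lipschitz. Put $t=\psi_T(x)$. Traverse the square with a parameter $s(x)$ that rises
linearly from $0$ to $1$ on $|x|\le e^{-T}$ and is constant on either side. On this part of
the loop,
\[
 m=m_{b_i}(\psi_T)+\sigma\big((1-s)f_-(\psi_T)+sf_+(\psi_T)\big)+f_0(s),
\]
where $f_0(0)=f_0(1)=0$ and $f_0$ has Lipschitz constant $O(|\sigma|^{1/2})$.

Centre the six parts at $x=3i$. Up to a constant, the whole of $m$ is the sum of six such
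functions. Denote by $[\cdot]_I^2$ the double integral (\ref{nu}) restricted to $I\times I$,
with $I=[0,21]$. We have $[s]_I^2=O(T)$, and $[f_0(s)]^2=O(|\sigma|)$ by scale invariance.
Hence
\[
 [m]_I^2\le C\,(T^{-1}+\sigma^2T+|\sigma|).
\]
Since $m=m_*$ outside $[2,19]$, the rest of the double integral is at most
$C\int|m-m_*|^2dx\le C'(T^{-2}+|\sigma|)$. The choice $T=1/|\sigma|$ proves (C).

\subsection{Amplification}

The next statement is the reason why the particle number imposes no constraint. Put
$J=\mu\ad X$.

\medskip\noindent{\bf (D)} {\em Let $\zeta=\mu^2H+O(\mu^3)$ belong to $\fg$. For every
$\eta\in\fm$ and $\delta>0$ there are finitely many real numbers $c_i,L_i$ with}
\[
 \sum|c_i|\le\delta,\qquad\Big\|\sum c_i\,e^{L_iJ}\zeta-\eta\Big\|<\delta .
\]

Suppose that $\eta$ lies outside the closure of the set of sums with
$\sum|c_i|\le\delta$. This set is convex and symmetric. By the Hahn--Banach theorem there
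is a continuous linear functional $\lambda$ on $\fg$ that is bounded on it and has
$\lambda(\eta)\ne0$. In particular, $f(L)=\lambda(e^{LJ}\zeta)$ is bounded for real $L$.

On the other hand, $\|J^k\zeta\|\le\|\zeta\|\rho^k/k!$. So $f$ is entire, and
\[
 |f(L)|\le C\sum_k\frac{(\rho|L|)^k}{(k!)^2}\le Ce^{2\sqrt{\rho|L|}}.
\]
Its order is less than one. By the Phragm\'en--Lindel\"of principle it is bounded in both
half-planes, and by Liouville's theorem it is constant. Thus $\lambda(J^k\zeta)=0$ for all
$k\ge1$.

It remains to see that these vectors span a dense subspace of $\fm$. The scalar series
$b(z)$ with finite norm $\sum|b_k|\,2\rho^k/(k+2)!$ form a commutative Banach algebra,
because the weights are submultiplicative. Polynomials are dense in it and
$\|z^k\|^{1/k}\to0$. Its only character is therefore $b\mapsto b(0)$, and $b$ is invertible
whenever $b(0)\ne0$.

The map $b\mapsto b(J)\mu^2H$ identifies this algebra, as a Banach space, with
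$\mathbb R\mu^2H\oplus\fm$. The operator $J$ annihilates the $X$ component of $\zeta$, and
the rest of $\zeta$ corresponds to a series with $b(0)=1$. The elements $z^kb(z)$,
$k\ge1$, span a dense subspace of the series vanishing at $z=0$, that is, of $\fm$. So
$\lambda(\eta)=0$. This contradiction proves (D).

\section{The classical solution}

\subsection{Steering the string}

We now combine the four statements.

\medskip\noindent{\bf (E)} {\em Let $\theta_s$ be a path as in (A). Let $\cal C$ be a
smooth map from $C[0,\ell]$ to a finite-dimensional manifold, whose differential at
$\theta_1$ is surjective on $\Pi$. For every small $\delta>0$ there is a loop $p$ such that
the string $\theta(\cdot,v)=\theta_0\cdot\gamma_p(v)$ obeys
\[
 D(p)<\delta,\qquad |R_p(v)-1|<\delta,\qquad
 \|\theta(\cdot,v)-\theta_{s(v)}\|_\infty<\delta,\qquad
 {\cal C}(\theta_{final})={\cal C}(\theta_1).
\]
Here $s(v)$ is a continuous non-decreasing function running from $0$ to $1$.}\medskip

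Take $\gamma_s$ from (A) and put $\eta_s=\dot\gamma_s\gamma_s^{-1}\in\fm$. Fix the loops
$o_\sigma$ of (C) so that $\|\ln\gamma\|<\delta/4$ and $|R-1|<\delta/4$ along them. This
fixes $\zeta$ and $C_0$. Call a loop $p$ {\em quiet at} $\gamma\in G$ if, all along it,
\[
 |R_p(v)-1|<\delta/2,\qquad
 \|0\cdot\gamma\gamma_p(v)-0\cdot\gamma\|_\infty<\delta/2 .
\]

{\em Lassos.} Given $\gamma_*\in G$ and a real $L$, apply (B) to
$\kappa=\gamma_*^{-1}L\mu X\gamma_*$. This gives a polygon $b$, and we form the lasso
$\Lambda(\sigma)=b\,o_\sigma b^{-1}$. By (\ref{cost}) its cost is at most $C_0|\sigma|$,
whatever the length of $b$. Its effect is
\[
 \gamma\gamma_{\Lambda(\sigma)}\gamma^{-1}=1+\sigma Z(\gamma)+o(\sigma),\qquad
 Z(\gamma)=\gamma\gamma_b\,\zeta\,\gamma_b^{-1}\gamma^{-1},
\]
uniformly for $\gamma$ near $\gamma_*$. By the choice of $b$, we can make $Z(\gamma_*)$ as
close as we wish to $e^{LJ}(\gamma_*\zeta\gamma_*^{-1})$.

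On the way out, the group element is $\gamma\gamma_b(t)$. On the way back it is
$\gamma\gamma_{\Lambda(\sigma)}\gamma_b(t)$. First choose $b$ accurately, and then take
$\gamma$ near $\gamma_*$ and $\sigma$ small. Both elements are then uniformly close to
$e^{tL\mu X}\gamma_*$, which by (\ref{act}) gives the same string as $\gamma_*$. During
$o_\sigma$ the string moves by less than $\delta/4$, again by (\ref{act}). So the lasso is
quiet at $\gamma$. The same holds for any fixed finite product of lassos built at
$\gamma_*$.

{\em Steps.} Fix a small $\beta>0$. A step of duration $\tau$ from $(s,\gamma)$, where
$0<\tau\le\min(\beta,1-s)$, is a loop $p$ that is quiet at $\gamma$ and obeys
\begin{equation}
 D(p)\le\beta\tau,\qquad
 \|\gamma\gamma_p\gamma^{-1}-\gamma_{s+\tau}\gamma_s^{-1}\|\le\beta\tau. \label{step}
\end{equation}
Every $(s_*,\gamma_*)\in[0,1]\times G$ has a neighbourhood from which steps of all
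durations up to $\min(\tau_*,1-s)$ exist, for some $\tau_*>0$. Indeed, (D) applied to
$\gamma_*\zeta\gamma_*^{-1}$ gives lassos $\Lambda_i$ and numbers $c_i$ with
\[
 C_0\sum|c_i|\le\beta,\qquad\Big\|\sum c_iZ_i(\gamma_*)-\eta_{s_*}\Big\|<\beta/2.
\]
The product $\prod_i\Lambda_i(\tau c_i)$ is then the required step.

{\em Iteration.} Start from $(0,\gamma_0)$. At each stage take a step that reaches $s=1$ if
there is one. Otherwise take a step whose duration is at least half the supremum of those
available. Let $(s_j,\gamma^{(j)})$ be the successive points, and put
$k_j=\gamma_{s_j}^{-1}\gamma^{(j)}$ and $M=\sup_s\|\gamma_s^{\pm1}\|$. By (\ref{step}),
\[
 k_{j+1}=(1+r_j)k_j,\qquad\|r_j\|\le M^2\beta\tau_j,\qquad\sum\tau_j\le1.
\]
Therefore $\|k_j-1\|\le e^{M^2\beta}-1$.

If the process never ended, the $k_j$ would form a Cauchy sequence. The points
$(s_j,\gamma^{(j)})$ would converge in $[0,1]\times G$, while $\tau_j\to0$. This contradicts
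the existence of $\tau_*$ at the limit point. So we reach $s=1$ after finitely many steps,
at total cost at most $\beta$.

Let $s(v)$ interpolate between $s_j$ and $s_{j+1}$ during the $j$-th step. We have
$0\cdot\gamma^{(j)}=\theta_{s_j}\cdot k_j$, and every step is quiet. Hence the inequalities
in (E) hold for small $\beta$. The final group element tends to $\gamma_1$ as $\beta\to0$.

{\em The last correction.} By (A) and (\ref{act}), the differential of
$\gamma\mapsto{\cal C}(0\cdot\gamma)$ at $\gamma_1$ is surjective on the velocities
$\eta\gamma_1$ with $\eta\in\fm$. By (D), $\fm$ lies in the closed span of the vectors
$Z(\gamma_1)$ of lassos built at $\gamma_1$. So we can fix finitely many such lassos,
independently of $\beta$, for which
\[
 (\sigma_i)\mapsto{\cal C}\Big(0\cdot\gamma\prod_i\gamma_{\Lambda_i(\sigma_i)}\Big)
\]
has an invertible differential at $\gamma=\gamma_1$, $\sigma_i=0$. By the implicit function
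theorem, this map takes the value ${\cal C}(\theta_1)$ for all $\gamma$ near $\gamma_1$,
with $\sigma_i\to0$ as $\gamma\to\gamma_1$. For small $\beta$ the correction is quiet and
has arbitrarily small cost. Appending it proves (E).

\subsection{A family of strings that covers the sphere}

Let $r=\ell/4N$ with $N$ a large integer. Let $z(u)$ take the values $0,\pi,\pi/2,3\pi/2$
periodically on consecutive intervals of length $r$. This string goes out and back along
two perpendicular meridians, and stays within distance $r$ of $\ev_3$. The endpoint map
${\cal E}(\theta)=(R_\theta(\ell),\varphi_\theta(\ell))$ is $C^1$ near $z$ in
$L^2(0,\ell)$, and ${\cal E}(z)=m_*$.

The differential of $\cal E$ at $z$ is surjective. To check this, take a unit variation of
$\theta$ concentrated at polar angle $a$ on an outward arm of direction $\omega$. It inserts
a side step, which adds $i\omega/2$ to $\varphi$. It also rotates the rest of the string,
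with generator $\cos a\,\widehat{i\omega}+\sin a\,H$. Retraced parts do not contribute to
$\varphi$, so we can use (\ref{var}) with upper limit $a$ and $f=\cos(a-t)$. We find
\[
 \delta{\cal E}=\cos a\,\Big(\widehat{i\omega},\frac{i\omega}2\Big)+\sin a\,(H,0)
 -\Big(0,\frac{i\omega}2\Big)\int_0^a\cos(a-t)\tan\frac t2\,dt .
\]
The last integral is $a^2/4+O(a^4)$, so the three functions of $a$ are linearly
independent. The arms $\omega=1$ and $\omega=i$ together give all five directions.

The polynomials in $\Pi$ with any prescribed value at $u=\ell$ are dense in $L^2$. Choose
five elements of $\Pi$ vanishing at $\ell$ on whose span the differential of $\cal E$ at $z$
is invertible. Correcting polynomial approximations of $z$ within this span, we obtain
$\theta_0,\theta_1\in\Pi$, arbitrarily close to $z$ in $L^2$, with
\begin{equation}
 {\cal E}(\theta_0)={\cal E}(\theta_1)=m_*,\qquad
 \theta_0(\ell)=0,\qquad\theta_1(\ell)=4\pi q. \label{ends}
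\end{equation}
The same five directions, together with $u^3$, show that
${\cal C}(\theta)=(R_\theta(\ell),\theta(\ell))$ satisfies the hypothesis of (E).

Next, for $0<s<1$ put $l_s=2\pi\sin\pi s$ and
\[
 \vartheta_s(u)=\begin{cases}u\cot\pi s,&0\le u\le l_s,\\ z(u-l_s),&l_s<u\le\ell.\end{cases}
\]
With $\vartheta_0=\vartheta_1=z$, this is a continuous closed path in $L^2$. The string
$\vartheta_s$ runs once around a circle of angular radius $\pi s$, tangent to $\ev_1$ at
$\ev_3$. It then remains within distance $r$ of $\ev_3$.

Every point other than $\ev_3$ lies on exactly one of these circles. Hence the map
$(u,s)\mapsto R_{\vartheta_s}(u)\ev_3$ has winding number $\pm1$. By repeating the path
$|q|$ times in the appropriate direction we make the winding number $q$.

Approximate the resulting path uniformly in $L^2$ by a broken line in $\Pi$ from $\theta_0$
to $\theta_1$. Slowing down at its vertices makes it a $C^1$ path $\theta_s$. We apply (E)
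to this path. The solution is given by (\ref{string}), with the initial string $\theta_0$
and the loop $p$ supplied by (E). The small quantities are chosen in this order: first $r$,
then the $L^2$ errors, then $\delta$.

\section{The semiclassical process}

\subsection{Final state}

Since $|R_\theta(u)-R_\vartheta(u)|\le\|\theta-\vartheta\|_{L^1}$, the field $\n(u,v)$ is
uniformly as close as we wish to $R_{\vartheta_{s(v)}}(u)\ev_3$. Take $r<\epsilon/2$. All
four sides of the collision rectangle then lie in the cap $|\n-\ev_3|<\epsilon$, and the
winding number is $q$ by homotopy invariance.

The condition ${\cal C}(\theta_{final})={\cal C}(\theta_1)$, with (\ref{Q}) and
(\ref{ends}), gives $Q=q$ exactly. We also have
$R_p=R_{\theta_0}(\ell)=R_{\theta_{final}}(\ell)=1$. So $\n=\ev_3$ at all four corners, and
the collision leaves the original vacuum behind. This proves (i) and (ii).

The outgoing $w$ profiles have compact support and contain finitely many quanta. The
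variable $\varphi$ of an outgoing wave need not return to zero, in which case its count
(\ref{nu}) has a logarithmic divergence at zero momentum. This does not affect a
probability summed over final states.

\subsection{Initial state}

So far $u$ and $v$ have been parameters along the two curves. We now substitute
non-decreasing functions $u=u(t-x)$ and $v=v(t+x)$, constant outside bounded intervals.

For the right-moving wave we use arc length. By (\ref{ends}), $\varphi_R$ and $w_R$ vanish
outside $[0,\ell]$. They are $O(r)$ and have bounded derivatives, so (\ref{interp}) gives
$[\varphi_R]^2+[w_R]^2=O(r)$. For the left-moving wave we use a parametrization that nearly
attains $D(p)$. This gives $[\varphi_L]^2+[w_L]^2=O(\delta)$. Hence (iv) holds for small
$r$ and $\delta$.

We may approximate the two parametrizations uniformly by smooth ones that pause at the
vertices of $p$, keeping their Lipschitz constants and the supports of their derivatives
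bounded. By (\ref{interp}) this changes $\nu$ and $\nu_w$ arbitrarily little. The field is
smooth in $(u,v)$ on each closed strip between consecutive vertices, so the solution is then
$C^\infty$.

The energies of the two waves are $g^{-2}\int u'^2dx$ and $g^{-2}\int v'^2dx$. Independent
rescalings make each of them $E/2$ and do not change the particle numbers. This gives (iii)
and completes the proof of the result stated in Sect.~2.

Any larger value of $\nu$ is also attained with (i)--(iii) intact. It suffices to lengthen a
pause at a point where $\varphi\ne0$ and rescale again. By (\ref{nu}), $\nu$ varies
continuously and grows without bound.

The left-moving wave that we have built contains very many scales. Let us show that this
cannot be avoided. Consider any smooth scattering solution with finite $\nu$. Let $\nu_j$
run over the contributions to (\ref{nu}) of the octaves $2^i\le|k|<2^{i+1}$ of both incoming
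waves, and put
\[
 B=\sum_j\sqrt{\nu_j},\qquad K=B^2/\nu .
\]
Here $K$ is the effective number of occupied octaves. It equals their actual number when
they are equally populated.

\medskip\noindent{\bf (F)} {\em There are absolute constants $c,C>0$ such that $B\le c$
implies $|\n-\ev_3|\le CB$ everywhere and $|Q|\le CB^2$.}\medskip

Place the incoming waves at positive arguments. Let $\cal V$ be the Banach algebra of
complex functions on $[0,\infty)$ with the scale invariant norm
\[
 \|f\|_{\cal V}=\sup|f|+\sup_{x_0<x_1<\cdots}\Big(\sum_i|f(x_{i+1})-f(x_i)|^2\Big)^{1/2}.
\]
Let $\|a\|_*$ be the norm of the operator $f\mapsto\int_0^xf\,da$ on $\cal V$. We first show
that $\|\varphi\|_*\le CB$. Estimates of this type are known \cite{KochTataru}, but the
proof is short.

Let $\varphi_j$ be the Fourier part of $\varphi$ in one octave. By scaling we may take this
octave to be $1\le|k|<2$. Put $a_i=\sup_{[i,i+1]}(|\varphi_j|+|\varphi_j'|)$. The Sobolev
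inequality gives $\sum a_i^2\le C\nu_j$. Separating increments within one unit interval from
those between different intervals, we get $\|\varphi_j\|_{\cal V}\le C\sqrt{\nu_j}$.

Let $f_0$ equal $f(i)$ on $[i,i+1)$. Then
\[
 \int_0^xf\,d\varphi_j=\int_0^x(f-f_0)\,d\varphi_j
 -\sum_{1\le i\le x}\big(f(i)-f(i-1)\big)\varphi_j(i)+f_0\varphi_j\Big|_0^x .
\]
By the Cauchy--Schwarz inequality, each of the first two terms has total variation at most
$\|f\|_{\cal V}(\sum a_i^2)^{1/2}$. The last term is bounded by the algebra property.
Summing over octaves proves $\|\varphi\|_*\le CB$.

For small $B$, iteration of $w=\int(1+|w|^2)\,d\varphi$ in $\cal V$ gives
$\|w\|_{\cal V}\le CB$. Eq.~(\ref{dev}) then gives $\|\alpha\|_*\le CB$ and
$\|p\|_*\le CB$ for the plane curves of the two waves.

Now consider the Banach algebra of functions $\sum_if_i(u)h_i(v)$, normed by the infimum of
$\sum\|f_i\|_{\cal V}\|h_i\|_{\cal V}$. On it, the double integral in (\ref{chi}) is an
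operator of norm at most $\|\alpha\|_*\|p\|_*\le CB^2$. So the right-hand side of
(\ref{chi}) is a contraction on the real unit ball, and $\chi$ has norm at most $CB^2$. In
particular $|Q|\le CB^2$. Finally, $\chi(\cdot,v)$ is bounded in $\cal V$ uniformly in $v$.
Iterating (\ref{R}) and the equation for $R_p$ gives $|R-1|\le CB$, which proves (F).

Decreasing $c$ if necessary, we conclude that every real solution with nonzero winding
number, or with $|Q|\ge1$, has
\begin{equation}
 K\ge c^2/\nu . \label{octaves}
\end{equation}
Thus there is a threshold for $\sum\sqrt{\nu_j}$, although there is none for $\sum\nu_j$.

\subsection{Transition probability}

In the semiclassical formalism of ref.~\cite{source}, a classical solution describes a
transition with probability
\[
 {\cal P}\sim\exp\Big(2ET-2\im S+\int dk\,(\bar f_k-f_k^*)f_k\Big).
\]
Here $T$ is the height of the time contour above the real axis, and $f_k,\bar f_k$ are the
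two frequency components of the incoming field. For a real Minkowski solution $T=0$,
$\im S=0$ and $\bar f_k=f_k^*$, so the exponent vanishes. This is the usual criterion for an
unsuppressed transition \cite{Rebbi,RS,BLRRT}.

We have found such solutions with $q=1$ at every $E>0$ and $\nu>0$. Since a probability
cannot exceed one, they attain the maximum in (\ref{F}) with exponential accuracy. This
gives eq.~(\ref{new}). The same holds in every multi-instanton sector.

\section{Conclusions}

In the massless $O(3)$ sigma model, instanton-like transitions are classically allowed at
every positive value of $\nu=g^2n_{initial}$. This remains true when all asymptotic waves
are required to be uniformly weak. As $\nu\to0$, the exponent tends to $-8\pi$ along the
states of ref.~\cite{source}, eq.~(\ref{old}), and equals zero along ours. The limit thus
depends on the initial state by the full instanton exponent.

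It does not follow that two-particle collisions are unsuppressed. The limit $g\to0$ was
taken for each solution separately. At $n_{initial}\sim1$, eq.~(\ref{octaves}) would require
of order $1/g^2$ octaves, a range over which the running of the coupling cannot be
neglected. What does follow is that, in this model, maximizing over states of given $E$ and
$\nu$ gives only the trivial bound on the two-particle exponent. If the two-particle process
is exponentially suppressed, the conjecture of refs.~\cite{RT,RST} fails here, and the
spectrum of the initial state must be restricted as well.

Two further questions remain open. Our proof is an existence proof and gives no upper bound
on $K$, so we do not know whether (\ref{octaves}) is sharp. Nor have we treated the massive
model. A sufficiently small mass has little effect on the collision, which takes a finite
time, but it makes the incoming waves disperse as $t\to-\infty$. Whether the number of
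particles stays small during that stage requires a separate analysis.

\end{document}
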